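\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of Ikehata's two formulae for the temperature inside a body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata gave two formulae which recover a solution of the heat equation at an
interior point from partial lateral Cauchy data and partial initial data.
This paper gives a short proof of both, with the same hypotheses and the same
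special solutions of the backward heat equation. The proof rests on one
pointwise bound for his fundamental solution, which follows from the mean
value property at the scale of one wavelength. It needs no weighted
$L^2$-estimate, no anisotropic trace theorem and no closed form of the kernel.

\medskip\noindent AMS: 35R30, 35K05
\end{abstract}

\section{Introduction}

Suppose that the temperature and the heat flux of a homogeneous body are
recorded on a part of its surface for a finite time, and that the initial
temperature is known in a part of the body. One wishes to compute the
temperature at an interior point at a later time.

To be precise, let $\Omega\subset\R^n$ $(n=1,2,3)$ be a bounded smooth domain
with outward unit normal $\nu$, let $0<T<\infty$, and put
$Q=\Omega\times\,]0,T[$ and $\Sigma=\partial\Omega\times\,]0,T[$. Let
\begin{equation}\label{heat}
\partial_tu=\triangle u\quad\text{in }Q.
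\end{equation}
The data are $(u,\partial u/\partial\nu)$ on an open set $\Gamma\subset\Sigma$
and $u(\,\cdot\,,0)$ on an open set $U\subset\Omega$. Nothing is given on
\[
\Lambda=(\Omega\times\{T\})\cup((\Omega\setminus U)\times\{0\})
\cup(\Sigma\setminus\Gamma).
\]
Fix $c>0$ and $\omega\in S^{n-1}$. For $p=(x,t)\in\R^{n+1}$ set
\[
\ell(p)=c\,x\cdot\omega-t,\qquad m=\sup_{\Lambda}\ell.
\]
Ikehata \cite{I} found two explicit formulae for $u(p_0)$ at every
$p_0=(x_0,t_0)\in Q$ with
\begin{equation}\label{geom}
\ell(p_0)>m.
\end{equation}
This inequality is the conjunction of his conditions (4.8)--(4.10). The first
formula, his main result, is \cite[Theorem 4.1]{I} and belongs to the enclosure
method. The second is the Carleman type formula \cite[Corollary 5.1]{I}. They
are proved below as Theorem \ref{main} and Corollary \ref{carleman}.

\subsection{The approach}

Write
\[
L=-\partial_t-\triangle,\qquad \phi_z(p)=x\cdot z-t(z\cdot z),\quad z\in\C^n.
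\]
Both formulae are built on a fundamental solution $K_z=e^{\phi_z}G_z$ of $L$,
where $z$ depends on a large parameter $\tau$ in such a way that
$\re\phi_z=\tau\ell$. After an integration by parts (Section 2), the difficulty
is to show that $G_z$ and its gradient do not spoil the exponential smallness
supplied by \eqref{geom}.

We settle this in Section 3 by two observations. First, the Fourier transform
of $G_z$ in $x$ alone has modulus at most $1$, so smooth averages of $G_z$ are
bounded independently of $z$. Second, away from its pole $K_z$ solves the
backward heat equation, so it equals a smooth average of itself. We take the
average over a set so small that $\phi_z$ varies on it by a bounded amount.
This gives at once
\[
|K_z(p)|+|\nabla K_z(p)|\le A\,|z|^{n+1}|e^{\phi_z(p)}|
\qquad(|z|\ge1,\ |p|\ge1/|z|),
\]
where $\nabla$ is the gradient in $x$. The result is an approximate formula
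for $u(q)$ with an explicit error bound. Integrating it in $q$ gives the first
formula (Section 4), and putting $q=p_0$ gives the second (Section 5).

\subsection{Earlier work}

In \cite{I} the two formulae have separate proofs. The first goes through
weighted $L^2$-estimates for convolution with $G_z$. These are obtained by
localizing near the zeros of the symbol, applying a lemma of Sylvester and
Uhlmann \cite{SU}, and following the weights through a dilation and a shear.
An approximation argument and the trace theorem for $H^{2,1}(Q)$ then carry the
estimates to the boundary. The survey \cite[Section 4.2]{Is} also uses the
weighted estimates. The second formula is derived from an integral
representation of $K_z$, estimated in three ranges of $t$. The bounds on
derivatives needed there are stated without proof in \cite[Remark 5.2]{I}.
Section 3 below replaces all of these steps.

The kernel, the notion of visibility and the scheme of integration by parts are
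taken from \cite{I}, and our tools are known as well. Inversion of the symbol
in the time frequency appears in the proof of \cite[Proposition 5.1]{I}. For
$n=1$ it is standard in inverse scattering for the KP-II equation
\cite{ABF,BPP}. Cutting off a fundamental solution to obtain a mean value
property is the classical way of proving hypoellipticity
\cite[Section 4.4]{H}. The contribution of this paper is to combine the two at
the scale $1/|z|$, and to deduce both formulae from the resulting bound.

For real $z$, where the kernel is a sheared heat kernel, elementary estimates
are given in \cite{AAC}. The formulae considered here require $\im z$ to be
comparable with $\re z$. Other Carleman type formulae for the heat equation
are found in \cite{KS,MMT}. For the Laplace equation see Yarmukhamedov \cite{Y}.

\section{Weak solutions and an integration by parts formula}

We work with the same solutions as \cite[Section 4]{I}. Let
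$\rho\in L^\infty(\partial\Omega)$ and $h_0\in L^2(\Sigma)$. Let $W$ be the
space of all $u\in L^2(0,T;H^1(\Omega))$ with
$u'\in L^2(0,T;(H^1(\Omega))')$. Throughout, $u\in W$ is a weak solution of
\eqref{heat} with $\partial u/\partial\nu+\rho u=h_0$ on $\Sigma$. That is, for
almost every $t$ and all $f\in H^1(\Omega)$,
\begin{equation}\label{weak}
\langle u'(t),f\rangle+\int_\Omega\nabla u(t)\cdot\nabla f\,dx
+\int_{\partial\Omega}(\rho u(t)-h_0(t))f\,dS=0.
\end{equation}
All pairings are bilinear. We use two standard facts about $W$
\cite[pp.~473, 477]{DL}: it embeds in $C([0,T];L^2(\Omega))$, and for $u,v\in W$
\begin{equation}\label{time}
\int_0^T\bigl(\langle u',v\rangle+\langle v',u\rangle\bigr)dt
=\int_\Omega(uv)(x,T)\,dx-\int_\Omega(uv)(x,0)\,dx.
\end{equation}
We also recall that distribution solutions of the heat equation are smooth, so
that $u\in C^\infty(Q)$.

For $v$ smooth near $\partial Q$ define
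\begin{align*}
I[v]&=\int_\Gamma\Bigl\{\Bigl(\frac{\partial v}{\partial\nu}+\rho v\Bigr)u
-h_0v\Bigr\}dSdt-\int_U(uv)(x,0)\,dx,\\
R[v]&=\int_{\Sigma\setminus\Gamma}
\Bigl\{\Bigl(\frac{\partial v}{\partial\nu}+\rho v\Bigr)u-h_0v\Bigr\}dSdt\\
&\qquad-\int_{\Omega\setminus U}(uv)(x,0)\,dx+\int_\Omega(uv)(x,T)\,dx.
\end{align*}
The number $I[v]$ is computed from the data. Since $h_0$ and the traces of $u$
are integrable, there is an $M<\infty$ independent of $v$ such that
\begin{equation}\label{rem}
|R[v]|\le M\sup_\Lambda\,(|v|+|\nabla v|).
\end{equation}

\begin{proposition}\label{green}
For every $v\in C^\infty(\R^{n+1})$,
\[
I[v]+R[v]=-\int_Qu\,Lv\,dxdt.
\]
\end{proposition}

\begin{proof}
Take $f=v(t)$ in \eqref{weak} and integrate over $]0,T[$. Rewrite the first
term by \eqref{time} and the second by
$\int_\Omega\nabla u\cdot\nabla v\,dx
=\int_{\partial\Omega}u\,(\partial v/\partial\nu)\,dS
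-\int_\Omega u\triangle v\,dx$.
\end{proof}

\section{A pointwise bound for the fundamental solution}

Let $z=a+ib$ with $a,b\in\R^n$ and $b\ne0$. The operator
$e^{-\phi_z}Le^{\phi_z}=-\partial_t-2z\cdot\nabla-\triangle$ has the symbol
\[
P_z(\xi,\eta)=\sigma(\xi)-i\eta,\qquad \sigma(\xi)=|\xi|^2-2iz\cdot\xi.
\]
We have $\re\sigma=|\xi+b|^2-|b|^2$ and
$|P_z|\ge|\re\sigma|^{1/2}|\eta+2a\cdot\xi|^{1/2}$, so $1/P_z$ is locally
integrable. It is also bounded outside a compact set, and hence tempered.

\begin{definition}[\cite{I}]
Let $G_z$ be the inverse Fourier transform of $1/P_z$,
\[
G_z(x,t)=\frac1{(2\pi)^{n+1}}\int e^{i(x\cdot\xi+t\eta)}
\frac{d\xi d\eta}{P_z(\xi,\eta)},
\]
and let $K_z=e^{\phi_z}G_z$.
\end{definition}

Then $LK_z=\delta_0$, the Dirac mass at the origin. Since $\phi_z$ is linear
in $p$,
\begin{equation}\label{conj}
K_z*g=e^{\phi_z}\bigl(G_z*(e^{-\phi_z}g)\bigr)
\end{equation}
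for every distribution $g$ with compact support.

\subsection{Averages of $G_z$}

For $g\in C_0^\infty(\R^{n+1})$ put
\[
\tilde g(\xi,t)=\int e^{-ix\cdot\xi}g(x,t)\,dx,\qquad
N(g)=\frac1{(2\pi)^n}\int|\tilde g(\xi,t)|\,d\xi dt.
\]

\begin{lemma}\label{average}
We have $|G_z*g|\le N(g)$ on $\R^{n+1}$.
\end{lemma}

\begin{proof}
Let $H$ be the Heaviside function. For $\xi$ off the sphere $\re\sigma=0$ set
\[
k_\xi(t)=
\begin{cases}
H(-t)\,e^{t\sigma(\xi)}&\text{if }\re\sigma(\xi)>0,\\
-H(t)\,e^{t\sigma(\xi)}&\text{if }\re\sigma(\xi)<0.
\end{cases}
\]
In both cases $k_\xi\in L^1(\R)$, $|k_\xi|\le1$ and
$\int e^{-it\eta}k_\xi(t)\,dt=1/P_z(\xi,\eta)$. The Fourier transform
$\hat g/P_z$ of $G_z*g$ is integrable. Inverting it in $\eta$ first, we get
\[
(G_z*g)(x,t)=\frac1{(2\pi)^n}\int e^{ix\cdot\xi}
\int k_\xi(t-s)\,\tilde g(\xi,s)\,ds\,d\xi,
\]
and the bound follows.
\end{proof}

\subsection{The mean value property}

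The backward heat kernel $E(x,t)=H(-t)(4\pi|t|)^{-n/2}e^{-|x|^2/(4|t|)}$ is
locally integrable, is smooth off the origin, and satisfies $LE=\delta_0$. Fix
$\theta\in C_0^\infty(\{|p|<1\})$ equal to $1$ near the origin. Then
\[
\psi=\delta_0-L(\theta E)
\]
vanishes near the origin, and so belongs to $C_0^\infty(\{|p|<1\})$. For
$\lambda\ge1$ write
\[
g_\lambda(x,t)=\lambda^{n+2}g(\lambda x,\lambda^2t).
\]

\begin{lemma}\label{mean}
Let $\lambda\ge1$.

{\rm(i)} $K_z=K_z*\psi_\lambda$ in a neighbourhood of $\{|p|\ge1/\lambda\}$.
In particular, $K_z$ is smooth off the origin.

{\rm(ii)} If $q\in Q$ and $\dist(q,\partial Q)\ge1/\lambda$, then
$u(q)=\int_Qu(p)\,\psi_\lambda(p-q)\,dp$.
\end{lemma}

\begin{proof}
The function $F=\lambda^{-2}(\theta E)_\lambda$ has compact support in
$\{|p|<1/\lambda\}$ and satisfies $LF=\delta_0-\psi_\lambda$. Hence
\[
K_z-K_z*\psi_\lambda=K_z*LF=(LK_z)*F=F,
\]
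which proves (i). The difference of the two sides in (ii) is
\[
\langle LF(\,\cdot-q),u\rangle
=\langle F(\,\cdot-q),(\partial_t-\triangle)u\rangle=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{point}
Let $\partial=\partial_x^\alpha\partial_t^\beta$ and $k=|\alpha|+2\beta$. There
is a constant $A$, depending only on $n$ and $k$, such that
\[
|\partial K_z(p)|\le A\,|z|^{n+k}\,e^{\re\phi_z(p)}
\]
whenever $\im z\ne0$, $|z|\ge1$ and $|p|\ge1/|z|$.
\end{theorem}

\begin{proof}
Take $\lambda=|z|$ and $\zeta=z/\lambda$. Since
$\phi_z(x,t)=\phi_\zeta(\lambda x,\lambda^2t)$, we have
\[
e^{-\phi_z}\partial(\psi_\lambda)=\lambda^kg_\lambda,\qquad
\text{where }g=e^{-\phi_\zeta}\partial\psi.
\]
The Fourier transform of $g_\lambda$ in $x$ is
$\lambda^2\tilde g(\xi/\lambda,\lambda^2t)$, so $N(g_\lambda)=\lambda^nN(g)$.
By Lemma \ref{mean}(i), \eqref{conj} and Lemma \ref{average},
\[
|e^{-\phi_z(p)}\partial K_z(p)|=\lambda^k|(G_z*g_\lambda)(p)|
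\le\lambda^{n+k}N(g).
\]
The function $g$ is supported in the unit ball, and each of its derivatives is
bounded uniformly for $|\zeta|=1$. Thus $\tilde g$ vanishes for $|t|\ge1$ and
is $O((1+|\xi|)^{-n-1})$ uniformly in $t$ and $\zeta$. Hence $N(g)\le A$.
\end{proof}

\section{The computation formula}

From now on $\tau>c^{-2}$ and, as in \cite[(4.6)]{I},
\begin{equation}\label{z}
z=
\begin{cases}
c\tau\Bigl(\omega+i\sqrt{1-\dfrac1{c^2\tau}}\;\omega^\perp\Bigr)
&\text{if }n=2,3,\\[3mm]
c\tau\Bigl(1+i\sqrt{1-\dfrac1{c^2\tau}}\,\Bigr)\omega&\text{if }n=1,
\end{cases}
\end{equation}
where $\omega^\perp$ is a fixed unit vector orthogonal to $\omega$. In both
cases $\im z\ne0$, $\re z=c\tau\omega$ and $\re(z\cdot z)=\tau$. Therefore
\[
\re\phi_z=\tau\ell,\qquad c\tau\le|z|\le\sqrt2\,c\tau.
\]

\begin{proposition}\label{approx}
Let $q\in Q$, $|z|\ge1$ and $\dist(q,\partial Q)\ge1/|z|$. Then, with $A$
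depending only on $n$,
\begin{equation}\label{key}
\bigl|u(q)+I[K_z(\,\cdot-q)]\bigr|\le AM|z|^{n+1}e^{\tau(m-\ell(q))}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda=|z|$ and $V=(K_z*\psi_\lambda)(\,\cdot-q)$. This function is smooth
on $\R^{n+1}$ and satisfies $LV=\psi_\lambda(\,\cdot-q)$. By Lemma
\ref{mean}(i) it equals $K_z(\,\cdot-q)$ near $\partial Q$. Proposition
\ref{green} for $V$ and Lemma \ref{mean}(ii) therefore give
\[
I[K_z(\,\cdot-q)]+R[K_z(\,\cdot-q)]=-u(q).
\]
For $p\in\Lambda$ we have $|p-q|\ge1/|z|$ and
$\re\phi_z(p-q)\le\tau(m-\ell(q))$. Now apply \eqref{rem} and Theorem
\ref{point} with $k=0,1$.
\end{proof}

Note that \eqref{key} holds whatever the sign of $m-\ell(q)$ is. For this
reason no condition on the position of $D$ relative to the hyperplane
$\ell=m$ is needed below.

\begin{definition}[\cite{I}]
A bounded open set $D\subset\R^{n+1}$ is {\it visible} at $p_0$ from the complex
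direction \eqref{z} if there are constants $\mu>0$ and $C\ne0$ with
\begin{equation}\label{vis}
\lim_{\tau\to\infty}\tau^\mu e^{-\phi_z(p_0)}\int_De^{\phi_z(q)}f(q)\,dq=Cf(p_0)
\quad\text{for all }f\in C^\infty(\overline D).
\end{equation}
\end{definition}

\begin{theorem}[Ikehata]\label{main}
Let $p_0\in Q$ satisfy \eqref{geom}. Let $D$, with $\overline D\subset Q$, be
visible at $p_0$ from the complex direction \eqref{z}, and let
$v=e^{\phi_z}(G_z*\chi_D)$, where $\chi_D$ is the characteristic function of
$D$. Then
\[
u(p_0)=-\frac1C\lim_{\tau\to\infty}\tau^\mu e^{-\phi_z(p_0)}I[v].
\]
\end{theorem}

\begin{proof}
By \eqref{conj}, $v=K_z*(e^{\phi_z}\chi_D)$. Since $K_z$ is smooth off the
origin, $v$ is smooth off $\overline D$, and there
\[
v(p)=\int_DK_z(p-q)\,e^{\phi_z(q)}dq.
\]
Differentiation under the integral sign and Fubini's theorem give
\[
I[v]=\int_DI[K_z(\,\cdot-q)]\,e^{\phi_z(q)}dq.
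\]
For large $\tau$, \eqref{key} holds for all $q\in D$, because $\overline D$ is
a compact subset of $Q$. Multiply it by $|e^{\phi_z(q)}|=e^{\tau\ell(q)}$ and
integrate over $D$ to obtain
\[
\Bigl|I[v]+\int_De^{\phi_z(q)}u(q)\,dq\Bigr|\le AM|D|\,|z|^{n+1}e^{\tau m}.
\]
After multiplication by $|\tau^\mu e^{-\phi_z(p_0)}|$ the right-hand side
becomes $O(\tau^{\mu+n+1}e^{-\tau(\ell(p_0)-m)})$, which tends to $0$ by
\eqref{geom}. It remains to use \eqref{vis} with $f=u$.
\end{proof}

\begin{remark}
In \cite{I}, $G_z*\chi_D$ is defined as the limit in a weighted $L^2$-space of
$G_z*g_j$, with smooth $g_j\to\chi_D$. One may take $g_j$ to be mollifications
of $\chi_D$, and then $G_z*g_j$ converges as a distribution to the convolution
used here. So $v$ is the same function, and $I[v]$ is the quantity $I(\tau)$ of
\cite[Theorem 4.1]{I}.
\end{remark}

Theorem \ref{main} is now proved. To apply it one needs visible sets. Those in
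\cite{I} are simplices, treated dimension by dimension with the help of
earlier asymptotic formulae (see \cite{Ih}). One computation covers them all.

\begin{proposition}\label{simplex}
Let $e_0,\dots,e_n$ be a basis of $\R^{n+1}$ with $\ell(e_j)<0$ for all $j$. Put
\[
D=\Bigl\{p_0+\sum_js_je_j\ \Big|\ s_j>0,\ \sum_js_j<1\Bigr\},
\]
$J=|\det(e_0,\dots,e_n)|$ and $\kappa_j=-\phi_z(e_j)$. Then for
$f\in C^\infty(\overline D)$
\[
\kappa_0\cdots\kappa_n\,e^{-\phi_z(p_0)}\int_De^{\phi_z(q)}f(q)\,dq
=Jf(p_0)+O(\tau^{-1}).
\]
\end{proposition}

\begin{proof}
We have $\re\kappa_j=\tau|\ell(e_j)|$ and $\kappa_j=O(\tau^2)$. Let
$\gamma\in C^\infty(\R)$ equal $1$ on $]-\infty,1/3]$ and $0$ on
$[2/3,\infty[$, and set $w(s)=\gamma(\sum s_j)f(p_0+\sum s_je_j)$. Extended by
zero, $w$ is smooth with compact support in $[0,\infty[^{\,n+1}$. Up to an
exponentially small error, the left-hand side is
\[
J\kappa_0\cdots\kappa_n\int_{[0,\infty[^{\,n+1}}e^{-\sum\kappa_js_j}w(s)\,ds.
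\]
In each variable in turn apply
\[
\kappa\int_0^\infty e^{-\kappa s}h(s)\,ds
=h(0)+\int_0^\infty e^{-\kappa s}h'(s)\,ds.
\]
This produces $Jw(0)=Jf(p_0)$ and finitely many other terms. In each of them a
bounded derivative of $w$ is integrated against $e^{-\kappa_js_j}ds_j$ in at
least one variable, the remaining variables being $0$. Each such term is
$O(\tau^{-1})$.
\end{proof}

\subsection{The case $n=1$}

The triangle of \cite{I} has $e_0=(0,r)$ and $e_1=(-r\omega/c,0)$ with $r>0$.
Here $J=r^2/c$, $\kappa_0/\tau^2\to2ic^2r$ and $\kappa_1/\tau\to(1+i)r$. So it
is visible, with
\[
\mu=3,\qquad C=\frac1{2i(1+i)c^3}=-\frac{1+i}{4c^3},
\]
in agreement with \cite[(4.12)]{I}.

\subsection{The cases $n=2,3$}

Now $z\cdot z=\tau$. With $\vartheta=(c(\omega+i\omega^\perp),-1)$ we have
$\kappa_j/\tau\to-e_j\cdot\vartheta$, and this limit has real part
$-\ell(e_j)>0$. So every simplex in Proposition \ref{simplex} is visible, with
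\[
\mu=n+1,\qquad C=\frac{J}{\prod_{j=0}^n(-e_j\cdot\vartheta)}.
\]
The simplices of \cite[Section 4.2]{I} are those with $e_0=(0,r)$ and
$e_j=(x_j-x_0,0)$, where $r>0$ and $c(x_j-x_0)\cdot\omega=-r$ for
$1\le j\le n$.

\section{A byproduct: the Carleman type formula}

The second formula of \cite{I} is the case $q=p_0$ of Proposition \ref{approx},
which also gives a rate.

\begin{corollary}\label{carleman}
Let $p_0\in Q$ satisfy \eqref{geom}, and let $z$ be given by \eqref{z}. Then
\[
u(p_0)=-\lim_{\tau\to\infty}I[K_z(\,\cdot-p_0)],
\]
and the error is $O(\tau^{n+1}e^{-\tau(\ell(p_0)-m)})$.
\end{corollary}

\begin{remark}
For $d>0$ the half space $\ell<-d$ has positive distance from the origin.
Theorem \ref{point} therefore gives, as $\tau\to\infty$,
\[
\sup_{\ell(p)<-d}|\partial_x^\alpha\partial_t^\beta K_z(p)|
=O\bigl(\tau^{n+|\alpha|+2\beta}e^{-\tau d}\bigr).
\]
This contains \cite[Proposition 5.2]{I}, and proves \cite[Remark 5.2]{I} with
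an explicit power of $\tau$.
\end{remark}

\begin{remark}
The restriction $n\le3$ has not been used. With the first line of \eqref{z},
all the results stated for $n=2,3$ hold for every $n\ge2$.
\end{remark}

\end{document}
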